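\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{examples}{Examples}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\id}{\operatorname{id}}
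\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ca}{\mathrm{C}^*}

\begin{document}

\title[Graded isomorphisms for multivariable $\ca$-dynamics]{Graded Isomorphisms and Complete Invariants for Multivariable $\ca$-Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakariadis and Katsoulis proved that, for automorphic multivariable systems, an isometric isomorphism between associated operator algebras $\alg(A,\al)$ and $\alg(B,\be)$ forces the correspondences $X_{(A,\al)}$ and $X_{(B,\be)}$ to be unitarily equivalent. They asked whether this persists for arbitrary $*$-endomorphisms. We show that it does as soon as one of the two algebras has a gauge action, and that it fails in general.

When both algebras have gauge actions with finitely generated spectral subspaces, we prove that every isometric isomorphism can be replaced by one that is linear in the generators. This comes from a conjugacy theorem for gradings of arbitrary Banach algebras.

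As an application we classify the semicrossed products $A\times_\al\bbF_n^+$ up to isometric isomorphism, for all unital $\ca$-algebras and all unital $*$-endomorphisms. For simple $\ca$-algebras the complete invariant is outer conjugacy.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\al)$ be a multivariable $\ca$-dynamical system, that is, a unital $\ca$-algebra $A$ with unital $*$-endomorphisms $\al_1,\dots,\al_{n_\al}$. Adjoining to $A$ elements $s_i$ with $as_i=s_i\al_i(a)$ produces a non-selfadjoint operator algebra $\alg(A,\al)$, which depends on the norm conditions and the further relations imposed on the $s_i$. A row contraction gives the tensor algebra $\cT^+(A,\al)$ of the correspondence $X_{(A,\al)}$, and separate contractions give the semicrossed product $A\times_\al\bbF^+_{n_\al}$. The problem of recovering the dynamics from such an algebra goes back to Arveson \cite{Arv}.

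For one endomorphism the problem is solved for the semicrossed product. Davidson and Katsoulis \cite{DK08} treated commutative $\ca$-algebras. For general $\ca$-algebras, outer conjugacy is a complete invariant for isometric isomorphism. This was proved in many cases by Davidson and Kakariadis \cite{DKak} and in general by Katsoulis and Ramsey \cite{KR}.

For several endomorphisms of a commutative $\ca$-algebra, piecewise conjugacy is an isomorphism invariant \cite{DK}. Bilich \cite{Bil} showed that it is not a complete one for tensor algebras. Ramsey \cite{Ram} classified the semicrossed products of these classical systems, up to completely isometric isomorphism, by a finer relation called partition conjugacy. Over noncommutative $\ca$-algebras, Kakariadis and Katsoulis \cite{KK} introduced an axiomatic class of algebras $\alg(A,\al)$. For automorphic systems they showed that each of these determines $X_{(A,\al)}$ up to unitary equivalence, and the dynamics on the Fell spectrum up to piecewise conjugacy \cite[Theorems 4.5 and 4.9]{KK}. They also classified the semicrossed products of automorphic systems with trivial center \cite[Theorem 4.7]{KK}. Katsoulis and Ramsey \cite{KR} recovered the correspondence for arbitrary endomorphisms in the case of tensor algebras and completely isometric isomorphisms. Their proof rests on the M\"obius automorphisms of the tensor algebra. Two problems remain, and we solve both.
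\begin{itemize}
\item[(i)] For arbitrary endomorphisms, does the isometric isomorphism class of $\alg(A,\al)$ determine $X_{(A,\al)}$? This is \cite[Question 1]{KK}.
\item[(ii)] When are two semicrossed products over arbitrary $\ca$-algebras isometrically isomorphic?
\end{itemize}

Theorem~\ref{T:corr} answers (i) affirmatively whenever one of the two isomorphic algebras has a gauge action, with no assumption on the $\ca$-algebras or the endomorphisms. The correspondence does not determine the semicrossed product, so (ii) requires a stronger conclusion. Our main result, Theorem~\ref{T:graded}, provides it. If both algebras have gauge actions, then under a finiteness condition there is an \emph{isometric isomorphism of the algebras themselves} of the form $s_j\mapsto\sum_i t_ib_{ij}$. The condition holds for tensor algebras, for free, commuting and Nica-covariant semicrossed products, and for their homogeneous quotients. It is not needed for automorphic or classical systems. From this we deduce Theorem~\ref{T:semi}: two semicrossed products are isometrically isomorphic exactly when the systems are intertwined by a unitary matrix of partial isometries whose initial and final projections lie in the ranges of the corresponding endomorphisms.

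Replacing an isomorphism by a graded one is a familiar step. It was carried out for balls and bounded circular domains by Kaup and Upmeier \cite{KU} and by Braun, Kaup and Upmeier \cite{BKU}, and for graded rings by Bell and Zhang \cite{BZ} and Dramburg \cite{Dra}. For operator algebras of homogeneous varieties it is done by the disc trick \cite{SS, DRS, Har}, or by the recent two-circle trick of Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS}, who treat varieties in balls of finite dimensional operator spaces. We take from the disc trick the idea of composing two circle actions, and Proposition~\ref{P:tri} is modelled on the quadratic vector fields of \cite{KU, BKU}. In our setting there is no domain to act on and the coefficients are infinite dimensional. We use instead the numerical ranges of the generators of the two actions. The outcome, Theorem~\ref{T:conj}, holds for Banach algebras.

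In the last section we construct a single operator algebra that is associated with two systems whose correspondences are inequivalent. Thus the answer to (i) is negative without a gauge action.

\section{Preliminaries}

All $\ca$-algebras and their $*$-homomorphisms are unital. If $\al$ and $\be$ act on the same $\ca$-algebra $A$, a matrix $[b_{ij}]\in M_{n_\be,n_\al}(A)$ \emph{intertwines} $\be$ and $\al$ when $\be_i(a)b_{ij}=b_{ij}\al_j(a)$ for all $a,i,j$. The correspondences $X_{(A,\al)}$ and $X_{(B,\be)}$ are \emph{unitarily equivalent} if there are a $*$-isomorphism $\ga\colon A\to B$ and a unitary matrix over $B$ that intertwines $\be$ and $\ga\al\ga^{-1}$. The systems are \emph{outer conjugate} if this matrix can be chosen square and, up to a permutation, diagonal.

\begin{definition}[{\cite[Definition 2.1]{KK}}]\label{D:alg}
An operator algebra $\alg(A,\al)$ is \emph{associated with} $(A,\al)$ if $\alg(A,\al)\cap\alg(A,\al)^*=A$ and it contains elements $s_1,\dots,s_{n_\al}$ with the following properties.
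\begin{itemize}
\item[(i)] For $a\in A$ we have $as_i=s_i\al_i(a)$, and $s_ia=0$ only if $a=0$.
\item[(ii)] The monomials $s_wa$, with $w\in\bbF_{n_\al}^+$ and $a\in A$, span a dense subspace.
\item[(iii)] There are bounded idempotents $E_0$ onto $A$ and $F_i$ onto $s_iA$ such that $E_0(s_wa)=0$ for $w\ne\emptyset$ and $F_i(s_wa)=0$ for $w\neq i$.
\end{itemize}
\end{definition}

We have stated the axioms in the form in which they are used in \cite[Section~4]{KK}. The second half of (i) is phrased there in terms of divisors of zero. The generators in our counterexample are not divisors of zero on either side.

By the open mapping theorem, $X_\al=\sum_i s_iA$ is isomorphic to $A^{n_\al}$ as a Banach right $A$-module. Put $E_1=\sum_iF_i$. A check on monomials shows that $E_0$ is multiplicative and
\begin{equation}\label{E:leib}
E_1(fg)=E_0(f)E_1(g)+E_1(f)E_0(g).
\end{equation}
We write $t_i$ for the generators of $\alg(B,\be)$. If $A=B$, the bimodule maps $X_\al\to X_\be$ are given by $s_j\mapsto\sum_it_ib_{ij}$, where $[b_{ij}]$ intertwines $\be$ and $\al$. Such a map is onto exactly when $[b_{ij}]$ is right invertible.

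\begin{definition}
We call $\alg(A,\al)$ \emph{gauge invariant} if for each $\la\in\bbT$ it has an isometric automorphism $\theta_\la$ that fixes $A$ pointwise and sends each $s_i$ to $\la s_i$. We call it \emph{locally finite} if, for each $k$, the linear span of the monomials $s_wa$ with $|w|=k$ is closed.
\end{definition}

\begin{examples}
The semicrossed product $A\times_\al\bbF_n^+$ is the universal operator algebra generated by $A$ and contractions $s_i$ with $as_i=s_i\al_i(a)$. For the tensor algebra one requires a row contraction. When the $\al_i$ commute, commuting contractions give $A\times_\al\bbZ_+^n$, and doubly commuting ones give the Nica-covariant semicrossed product. All four are gauge invariant by universality. They are locally finite, because the Fock representation over $\bbF_n^+$ or $\bbZ_+^n$ shows that the norm of a polynomial dominates the norms of its coefficients.

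Both properties pass to quotients by gauge invariant closed ideals, since each spectral subspace maps onto the corresponding one in the quotient. This covers commuting row contractions and the algebras of homogeneous varieties in \cite{DRS}.
\end{examples}

The \emph{numerical range} of a bounded operator $T$ on a complex Banach space is the set of numbers $\psi(Tx)$ with $\|\psi\|=\|x\|=\psi(x)=1$. We use two standard facts \cite{BD}. If the numerical range is real, then $e^{itT}$ is an isometry for all real $t$. If it lies in the disc $|z|\le r$, then $\|T\|\le er$. We also use Bernstein's inequality: a vector valued entire function $\Phi$ of exponential type at most $c$, bounded by $M$ on the imaginary axis, satisfies $\|\Phi'(0)\|\le cM$.

\section{Conjugacy of gradings on Banach algebras}

In this section $\cA$ is a unital Banach algebra and $A$ is a closed unital subalgebra. A \emph{grading} is a strongly continuous action $\theta$ of $\bbT$ by isometric automorphisms of $\cA$, with fixed point algebra $A$, such that $\cA$ is generated by $A$ and $\cA_1$. Here
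\[
\cA_k=\{f\in\cA : \theta_\la f=\la^kf \text{ for all }\la\in\bbT\}.
\]
We will prove that two gradings satisfying a finiteness condition are conjugate.

Let $P_k=\int_\bbT\la^{-k}\theta_\la\,d\la$ be the contractive projection onto $\cA_k$. It vanishes for $k<0$, and $P_k(fg)=\sum_lP_l(f)P_{k-l}(g)$. Put $P_{\le n}=P_0+\dots+P_n$, let $\cA_{\le n}$ be its range, and let $\cP=\bigcup_n\cA_{\le n}$. Let $\cP_0\subseteq\cP$ be the algebra generated algebraically by $A$ and $\cA_1$. It meets each $\cA_k$ in a dense subspace. The quotient $\cQ_n=\cA/\ker P_{\le n}$ is $\cA_{\le n}$ with an equivalent norm. This norm agrees with the original one on each $\cA_k$ with $k\le n$, and the $P_k$ remain contractive for it.

For $|\mu|<1$, the Poisson integral $\theta_\mu=\sum_k\mu^kP_k$ is a contractive endomorphism, and $\mu\mapsto\theta_\mu$ is strongly continuous on the closed disc. Write $\theta_{e^{it}}=e^{itN}$. Then $N$ is a closed derivation, it equals $k$ on $\cA_k$, and $\cP$ is a core for it. Objects attached to a second grading $\theta'$ carry primes.

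\begin{definition}
A grading $\theta$ is \emph{tame} if, for every grading $\theta'$ and every $n$, there is $r\in(0,1)$ such that the operator $T_n=P_{\le n}\theta'_r|_{\cA_{\le n}}$ is invertible on $\cA_{\le n}$.
\end{definition}

Tameness is preserved under conjugation by the group $G$ of isometric automorphisms of $\cA$ that fix $A$ pointwise.

As in \cite{BZ, Dra}, we compare two gradings by recentering the generators. Given $r$ and $x\in\cA_1$, put $\tilde x=x-P_0\theta'_rx$. Then $P_0\theta'_r\tilde x=0$, and $x\mapsto\tilde x$ is an $A$-bimodule map. Hence $\cP_0$ is spanned by $A$ and the products $\tilde x_1\cdots\tilde x_l$.

\begin{lemma}\label{L:tame}
A grading $\theta$ is tame in each of the following cases.
\begin{itemize}
\item[(i)] Every $\cA_k$ is algebraically finitely generated as a right $A$-module.
\item[(ii)] $\theta$ is the gauge action of an algebra $\alg(A,\al)$, where $A$ is commutative or the $\al_j$ are automorphisms.
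\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $f_1,\dots,f_d$ generate $\cA_{\le n}$. By the open mapping theorem, each $f\in\cA_{\le n}$ equals $\sum f_la_l$ with $\sum\|a_l\|\le C\|f\|$. Since $T_n$ is a right module map and $T_nf_l\to f_l$ as $r\to1$, we get $T_n\to\id$ in norm.

(ii) By the same argument we can fix $r$ so that the bimodule map $J=P_1\theta'_r|_{\cA_1}$ is invertible. We have $T_0=\id$. Suppose that $T_{n-1}$ is invertible. It suffices to show that its Schur complement $S\colon\cA_n\to\cA_n$ in $T_n$ is invertible. Recall that $Sy=T_nf$, where $f\in\cA_{\le n}$ is determined by $P_nf=y$ and $P_{\le n-1}T_nf=0$. Taking $f=\tilde x_1\cdots\tilde x_n$ gives
\[
S(x_1\cdots x_n)=(Jx_1)\cdots(Jx_n).
\]
So the bounded module map $S$ is induced, on a dense submodule, by the automorphism $J^{\otimes n}$ of the free right module $\cA_1\otimes_A\dots\otimes_A\cA_1$. Its matrix $b$ is invertible and intertwines the family $(\al_w)_{|w|=n}$ of $n$-fold compositions with itself.

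We claim that $\sum_lb^lz_l=0$ for finitely many central elements $z_l\in A$, with $z_0$ invertible. Then $S$ satisfies the same identity and is invertible. For commutative $A$ the claim is the Cayley--Hamilton theorem. In the automorphic case the diagonal entries of each power $b^l$ are central. Define the $z_l$ from the traces of these powers by Newton's formulas for the characteristic polynomial. If $\rho$ is an irreducible representation of $A$, then all $\rho\al_w$ are irreducible. By Schur's lemma, $\rho(b)$ is conjugate by a diagonal unitary to an invertible matrix of scalars, whose characteristic polynomial has the coefficients $\rho(z_l)$. Thus $\rho(\sum b^lz_l)=0$ and $\rho(z_0)\ne0$ for every $\rho$, which proves the claim.
\end{proof}

For the rest of this section, $\theta$ and $\theta'$ are tame gradings.

\begin{lemma}\label{L:smooth}
For each $k$, the operator $P_kN'$ extends to a bounded operator $\Lambda_k$ on $\cA$, and $\Lambda_k=\Lambda_kP_{\le k+1}$. If $\re z\ge0$, then
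\[
\eps^{-1}P_k(1-\theta'_{e^{-\eps z}})\longrightarrow z\Lambda_k \quad\text{in norm, as } \eps\downarrow0.
\]
\end{lemma}

\begin{proof}
Put $n=k+1$ and choose $r$ so that $T_n$ is invertible. The operator $N'\theta'_r=\sum_l lr^lP'_l$ is bounded. Define
\[
\Lambda_k=P_kN'\theta'_r\,T_n^{-1}P_{\le n}.
\]
Then $\Lambda_k\theta'_rf=P_kN'\theta'_rf$ for $f\in\cA_{\le n}$. If $f=\tilde x_1\cdots\tilde x_l$ with $l>n$, then $\theta'_rf$ is a product of $l$ elements of $\dom N'\cap\ker P_0$. Hence $P_{\le n}\theta'_rf=0$, and $P_kN'\theta'_rf=0$ by the Leibniz rule. So $\Lambda_k=P_kN'$ on $\theta'_r(\cP_0)$. This space is a core for $N'$, because it is dense for the graph norm in $\theta'_r(\cA)\supseteq\cP'$. This proves the first assertion. It follows that
\[
P_k(1-\theta'_{e^{-\eps z}})f=z\int_0^\eps\Lambda_k\theta'_{e^{-\tau z}}f\,d\tau,
\]
first for $f\in\cP'$ and then for all $f$. Thus $P_k\theta'_{e^{-\eps z}}\to P_k$ in norm, for every $k$. As $\Lambda_k=\Lambda_kP_{\le k+1}$, we also have $\Lambda_k\theta'_{e^{-\tau z}}\to\Lambda_k$ in norm, and the second assertion follows.
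\end{proof}

For $j\in\bbZ$, define $D_j\colon\cP\to\cP$ by $D_j|_{\cA_k}=\Lambda_{k+j}|_{\cA_k}$, where $\Lambda_l=0$ for $l<0$. The identity
\[
\Lambda_k(fg)=\sum_l\big(\Lambda_l(f)P_{k-l}(g)+P_l(f)\Lambda_{k-l}(g)\big)
\]
extends from $\dom N'$ to $\cA$. Hence $D_j$ is a derivation of degree $j$ that vanishes on $A$. By Lemma~\ref{L:smooth}, $D_j=0$ for $j\le-2$.

\begin{proposition}\label{P:tri}
We have $D_j=0$ for $|j|\ge2$, and there is $C>0$ such that $\|D_j|_{\cA_k}\|\le C(k+1)$ for all $j,k$. Moreover $\cP\subseteq\dom N'$, and $N'=D_{-1}+D_0+D_1$ on $\cP$.
\end{proposition}

\begin{proof}
Fix $n$. Let $\psi\in\cA^*$ and $F\in\cA^{**}$ satisfy $\|\psi\|=\|F\|=F(\psi)=1$, and assume that
\[
\text{(a)}\quad F\in\cA_{\le n},\qquad\text{or}\qquad\text{(b)}\quad\psi=\psi P_{\le n}.
\]
Put $\omega(T)=F(\psi\circ T)$ for bounded operators $T$ on $\cA$, and $\omega_j=\omega(D_jP_{\le n+1})$. For $z\in\{1,i,-i\}$ and $\eps>0$, the function
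\[
h_\eps(\la)=\eps^{-1}\omega\big(1-\theta_\la\theta'_{e^{-\eps z}}\theta_\la^{-1}\big),\qquad\la\in\bbT,
\]
has nonnegative real part. Let $\eps\downarrow0$ and apply Lemma~\ref{L:smooth}. In case (a), $h_\eps$ is continuous and its $j$-th Fourier coefficient tends to $z\omega_j$. In case (b), $h_\eps$ tends pointwise to the trigonometric polynomial $z\sum_j\omega_j\la^j$. In both cases $\re\big(z\sum_jp_j\omega_j\big)\ge0$ for every nonnegative trigonometric polynomial $\sum_jp_j\la^{-j}$. The three values of $z$ together show that the sequence $(\omega_j)$ is positive definite. Therefore
\[
\omega_j=\overline{\omega_{-j}},\qquad|\omega_j|\le\omega_0,\qquad\text{and so}\qquad\omega_j=0\text{ for }j\ge2.
\]

For $j\le0$, $D_j$ acts on $\cA_{\le n}$, and its numerical range consists of the numbers $\omega_j$ of type (a). For $j\ge0$, $D_j$ induces an operator on $\cQ_n$, and the numerical range of its adjoint consists of the numbers $\omega_j$ of type (b). We conclude that $D_j=0$ for $j\ge2$, that $e^{itD_0}$ is isometric on both $\cA_{\le n}$ and $\cQ_n$, and that
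\[
\|D_{-1}\|_{\cA_{\le n}}\le e\|D_0\|_{\cA_{\le n}},\qquad\|D_1\|_{\cQ_n}\le e\|D_0\|_{\cQ_n}.
\]
Put $c=\|D_0|_{\cA_1}\|$. The maps $e^{zD_0}$ are automorphisms of $\cP$. So for $f\in\cP_0\cap\cA_{\le n}$, the function $z\mapsto e^{zD_0}f$ has exponential type at most $cn$. Bernstein's inequality gives $\|D_0\|\le cn$ on both $\cA_{\le n}$ and $\cQ_n$. Hence the growth estimate holds for any $C\ge ec$.

Finally, let $f\in\cP$, $D=D_{-1}+D_0+D_1$ and $f_k(t)=P_k\theta'_{e^{it}}f$. By Lemma~\ref{L:smooth},
\[
\frac{d}{dt}f_k=i(D_1f_{k-1}+D_0f_k+D_{-1}f_{k+1}).
\]
By induction, the $m$-th derivative of $f_k$ is bounded by
\[
(3C)^m(k+2)(k+3)\cdots(k+m+1)\|f\|,
\]
and it equals $P_k(iD)^mf$ at $t=0$. So $f_k$ is the sum of its Taylor series for $|t|<1/(3C)$. For these $t$ the series $\sum_m(itD)^mf/m!$ converges in norm by the growth estimate, and its sum has the same Fourier coefficients as $\theta'_{e^{it}}f$. The two are therefore equal, and $N'f=Df$.
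\end{proof}

Consider the Fr\'echet space
\[
\cA^\infty=\bigcap_m\dom N^m=\Big\{f:\sum_k(k+1)^m\|P_kf\|<\infty\text{ for all }m\Big\}.
\]
The $D_j$ extend continuously to $\cA^\infty$. Since $N'$ is closed, $\cA^\infty$ lies in $\dom N'$ and is invariant under $N'$. By symmetry, all tame gradings have the same space $\cA^\infty$, and so $G$ leaves it invariant. On $\cA^\infty$ we have
\begin{equation}\label{E:rot}
\theta_\la N'\theta_\la^{-1}=\bar\la D_{-1}+D_0+\la D_1,\qquad\la\in\bbT.
\end{equation}

For operators on $\cA^\infty$, write $H\le K$ if $\re\psi((K-H)f)\ge0$ whenever $f\in\cA^\infty$, $\psi\in\cA^*$ and $\|f\|=\|\psi\|=\psi(f)=1$. This relation is preserved by sums, positive multiples and conjugation by $G$. If $-K$ is the restriction of the generator of a contraction semigroup, then $K\ge0$. In particular $N\ge0$ and $N'\ge0$. The numbers $\psi(Nf)$ and $\psi(N'f)$ are real, because the circle actions are isometric.

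\begin{lemma}\label{L:order}
\textup{(i)} We have $N\le D_0$, and $N'\le LN$ for some constant $L$.

\textup{(ii)} Suppose that $N'\le(1+\de)N$ with $\de>0$. Then $D_0\le(1+\de)N$ and $(1-\de)N\le N'$. Moreover
\[
\|\theta'_\la x-\la x\|\le32\,\de\|x\|,\qquad x\in\cA_1,\ \la\in\bbT.
\]
\end{lemma}

\begin{proof}
(i) The contractive holomorphic function $\mu\mapsto P_1\theta'_\mu$ vanishes at $0$, so $\|P_1\theta'_{e^{-\eps}}\|\le e^{-\eps}$ by the Schwarz lemma. On $\cA_1$ this operator equals $1-\eps D_0+o(\eps)$. Taking powers, we get $\|e^{-\tau D_0}|_{\cA_1}\|\le e^{-\tau}$ for $\tau\ge0$.

Let $K$ be either $D_0-N$ or $cN-D_0$, where $c=\|D_0|_{\cA_1}\|$. The automorphisms $e^{-zK}$ of $\cP$ are isometric for $\re z=0$, and they are contractive on $\cA_1$ for $\re z\ge0$. So for $f\in\cP_0$ the function $e^{-zK}f$ is bounded on the right half-plane. By the Phragm\'en--Lindel\"of principle it is bounded there by $\|f\|$. Thus $e^{-\tau K}$ extends to a strongly continuous contraction semigroup on $\cA$. Its generator is closed and hence equals $-K$ on $\cA^\infty$. This shows that $N\le D_0\le cN$. By \eqref{E:rot},
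\[
N'\le N'+\theta_{-1}N'\theta_{-1}=2D_0\le2cN.
\]

(ii) Put $M=(1+\de)N-N'$. Then
\[
0\le M\le M+\theta_{-1}M\theta_{-1}=2\big((1+\de)N-D_0\big)\le2\de N,
\]
which gives the first two assertions. For $f,\psi$ as above, it follows that the real trigonometric polynomial $\psi(\theta_\la(N'-N)\theta_\la^{-1}f)$ is bounded in modulus by $\de\psi(Nf)$. So are its coefficients, that is,
\begin{equation}\label{E:coef}
|\psi(Hf)|\le\de\psi(Nf)\quad\text{for } H=D_{-1},\ D_0-N,\ D_1.
\end{equation}
The first two of these operators leave $\cA_{\le1}$ invariant, and on that space $N=P_1$ is contractive. Hence they have norm at most $e\de$ there.

To estimate $D_1$, note that $K=N+\de^{-1}D_1\ge0$ by \eqref{E:coef}. By Proposition~\ref{P:tri} there is $\tau_0>0$ such that, for every $f\in\cP$, the series $f(\tau)=\sum_m(-\tau K)^mf/m!$ converges in $\cA^\infty$ for $|\tau|<\tau_0$. The derivative of $f(\tau)$ is $-Kf(\tau)$, so $\|f(\tau)\|$ is nonincreasing. Since $\cP$ is dense, the bounded operator induced by $-K$ on $\cQ_2$ generates a semigroup that is contractive for small $\tau\ge0$, and hence for all $\tau\geq 0$. This semigroup sends $x\in\cA_1$ to
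\[
e^{-\tau}x+\de^{-1}(e^{-2\tau}-e^{-\tau})D_1x.
\]
Taking $e^{-\tau}=1/2$ gives $\|D_1x\|\le4\de\|x\|$. Altogether $\|N'x-x\|\le10\de\|x\|$. This bounds the derivative of $t\mapsto e^{-it}\theta'_{e^{it}}x$, and the last assertion follows because $10\pi<32$.
\end{proof}

\begin{theorem}\label{T:conj}
Let $\theta$ and $\theta'$ be tame gradings of a Banach algebra $\cA$ with the same fixed point algebra $A$. Then there is an isometric automorphism $h$ of $\cA$, fixing $A$ pointwise, such that $h\theta_\la=\theta'_\la h$ for all $\la\in\bbT$. It is a pointwise limit of elements of the group generated by $\theta(\bbT)$ and $\theta'(\bbT)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:order}(i), choose $L\ge2$ with $N'\le LN$ and $N\le LN'$. Put
\[
\sigma=\frac1{16L^2},\qquad\kappa=1-\sqrt{1-\sigma^2}\le\sigma^2,\qquad\nu=1-\kappa+i\sigma\in\bbT.
\]

\noindent\textit{Claim.} Let $\theta'$ be any tame grading with $R^{-1}N\le N'\le(1+\de)N$, where $0<\de\le L$ and $L\le R\le2L$. Then $g=\theta'_i\,\theta_\nu\,(\theta'_{i\nu})^{-1}$ satisfies
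\[
(R^{-1}-2\kappa\de)N\le gN'g^{-1}\le\big(1+(1-\sigma/2)\de\big)N,
\]
and $\|gx-x\|\le64\de\|x\|$ for $x\in\cA_1$.

\smallskip
\noindent\textit{Proof of the Claim.}
The last estimate follows from two applications of Lemma~\ref{L:order}(ii). Let $N=D'_{-1}+D'_0+D'_1$ be the decomposition of Proposition~\ref{P:tri} with the roles of the gradings exchanged. Computing $[N,N']$ in both decompositions gives $D_1-D_{-1}=D'_{-1}-D'_1$. So by \eqref{E:rot},
\[
\theta_\nu N'\theta_\nu^{-1}=N'+i\sigma(D'_{-1}-D'_1)+\kappa(D_0-N').
\]
Conjugation by $\theta'_i$ multiplies $D'_{\pm1}$ by $\pm i$. Hence
\[
gN'g^{-1}=N'+\sigma(N-D'_0)+\kappa S,\qquad S=\theta'_i(D_0-N')(\theta'_i)^{-1}.
\]
Lemma~\ref{L:order} gives $N'\le D'_0\le RN'$ and $\pm(D_0-N')\le2\de N\le2\de RN'$. Thus $\pm S\le2\de RN'$. We obtain
\begin{align*}
gN'g^{-1}&\le(1-\sigma+2\kappa\de R)N'+\sigma N\\
&\le\big(1+\de(1-\sigma+2\kappa R(1+\de))\big)N,
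\end{align*}
where $2\kappa R(1+\de)\le8L^2\sigma^2=\sigma/2$. Since $\sigma R+2\kappa\de R\le1$, we also obtain
\[
gN'g^{-1}\ge(1-\sigma R-2\kappa\de R)N'+\sigma N\ge(R^{-1}-2\kappa\de)N.
\]
This proves the Claim.

\smallskip
Starting from $\theta^{(0)}=\theta'$, define
\[
g_n=\theta^{(n)}_i\,\theta_\nu\,(\theta^{(n)}_{i\nu})^{-1},\qquad\theta^{(n+1)}=g_n\theta^{(n)}g_n^{-1}.
\]
Put $\de_n=L(1-\sigma/2)^n$ and $R_n^{-1}=L^{-1}-2\kappa\sum_{l<n}\de_l$. Since $2\kappa\sum_l\de_l\le4\sigma L=1/(4L)$, we have $L\le R_n\le2L$. So the Claim applies at every step, and the generator $N_n$ of $\theta^{(n)}$ satisfies $R_n^{-1}N\le N_n\le(1+\de_n)N$.

Let $h_n=g_0^{-1}\cdots g_{n-1}^{-1}$, so that $h_n\theta^{(n)}_\la=\theta'_\la h_n$. For $x\in\cA_1$,
\[
\|h_{n+1}x-h_nx\|=\|x-g_nx\|\le64\de_n\|x\|.
\]
Hence $h_n$ converges uniformly on the unit ball of $\cA_1$, and so pointwise on $\cA$, to an isometric endomorphism $h$ that fixes $A$. Moreover
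\[
\|\theta'_\la h_nx-\la h_nx\|=\|\theta^{(n)}_\la x-\la x\|\le32\de_n\|x\|\longrightarrow0.
\]
Thus $h\theta_\la=\theta'_\la h$ on $A$ and on $\cA_1$, and therefore on $\cA$.

It remains to show that $h$ is onto. For large $n$, Lemma~\ref{L:order}(ii) gives $N\le(1+2\de_n)N_n$. Let $y\in\cA'_1$. Then $y_n=h_n^{-1}y$ has degree one for $\theta^{(n)}$. The same lemma, with the roles exchanged, gives $\|\theta_\la y_n-\la y_n\|\le64\de_n\|y\|$. Hence $P_1y_n-y_n\to0$, and $h_nP_1y_n\to y$. By uniform convergence, $hP_1y_n\to y$. The range of $h$ is therefore a closed subalgebra containing $A$ and $\cA'_1$, so it is $\cA$.
\end{proof}

\section{The main results}

Let $\ga\colon\alg(A,\al)\to\alg(B,\be)$ be an isometric isomorphism. The unitaries of the diagonal are exactly the invertible elements $u$ with $\|u\|=\|u^{-1}\|=1$, so $\ga$ restricts to a $*$-isomorphism of $A$ onto $B$. In the proofs we use this restriction to identify $A$ with $B$. We write $E'_0,E'_1$ for the coefficient maps of $\alg(B,\be)$.

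The following lemma is \cite[Proposition 4.3]{KK}, with the observation that dense range is all its proof requires.

\begin{lemma}\label{L:onto}
Let $\varphi\colon\alg(A,\al)\to\alg(A,\be)$ be a bounded homomorphism with dense range that fixes $A$ pointwise. Then $E'_1\varphi|_{X_\al}$ is a bimodule map onto $X_\be$.
\end{lemma}

\begin{proof}
By \eqref{E:leib}, the map is a bimodule map and its range contains $E'_1\varphi(f)$ for every monomial $f$. So the range is dense. If $b$ is the matrix of the map, there is therefore a matrix $x$ with $\|1-bx\|<1$. Hence $b$ is right invertible.
\end{proof}

\begin{theorem}\label{T:corr}
Let $(A,\al)$ and $(B,\be)$ be multivariable systems of arbitrary $*$-endomorphisms. Suppose that $\alg(A,\al)$ and $\alg(B,\be)$ are isometrically isomorphic and that one of them is gauge invariant. Then $X_{(A,\al)}$ and $X_{(B,\be)}$ are unitarily equivalent.
\end{theorem}

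\begin{proof}
Identify the two algebras, and let $\theta'$ be the gauge action of, say, $\alg(B,\be)$. It is a grading with $P'_1=E'_1$. For $0<r\le1$, put $K(r)=r^{-1}E_1\theta'_r|_{X_\al}$. Since $E_1$ vanishes on $A$,
\[
K(r)=\sum_{k\ge1}r^{k-1}E_1P'_k|_{X_\al}\qquad(r<1).
\]
So $K$ extends to a continuous path $[0,1]\to M_{n_\al}(A)$, with $K(1)=1$ and $K(0)=E_1E'_1|_{X_\al}$. For $r>0$ the map $K(r)$ is onto, by Lemma~\ref{L:onto} applied to $\theta'_r$. The same lemma, applied to the identity map in both directions, shows that $K(0)$ is a composition of two surjections. Thus every $K(r)$ is right invertible.

A right invertible element of a Banach algebra that is a limit of invertibles is invertible. Indeed, if $xy=1$ and $x'$ is invertible and close to $x$, then $x'y$ is invertible, and hence so are $y$ and $x$. Therefore the set of $r$ for which $K(r)$ is invertible is open and closed, and it contains $0$.

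It follows that the surjection $E'_1\colon X_\al\to X_\be$ is injective. Its matrix $b$ is then invertible and intertwines $\be$ and $\al$. Since $b^*b$ intertwines $\al$ with itself, the unitary $b(b^*b)^{-1/2}$ intertwines $\be$ and $\al$.
\end{proof}

With gauge actions on both sides, there is an intertwining matrix that implements an isomorphism of the algebras.

\begin{theorem}\label{T:graded}
Let $\alg(A,\al)$ and $\alg(B,\be)$ be gauge invariant. Suppose that each of them is locally finite, or comes from an automorphic system, or has commutative diagonal. If $\ga\colon\alg(A,\al)\to\alg(B,\be)$ is an isometric isomorphism, then there is an isometric isomorphism $\varphi$ between the same algebras such that
\[
\varphi|_A=\ga|_A,\qquad\varphi(s_j)=\sum_{i=1}^{n_\be}t_ib_{ij}\quad(1\le j\le n_\al).
\]
The matrix $[b_{ij}]$ is invertible and intertwines $\be$ and $\ga\al\ga^{-1}$. If $\ga$ and the two gauge actions are completely isometric, then so is $\varphi$.
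\end{theorem}

\begin{proof}
Let $\theta$ be the gauge action of $\alg(A,\al)$, and let $\theta'$ be that of $\alg(B,\be)$ transported by $\ga^{-1}$. These are gradings with fixed point algebra $A$, and they are tame by Lemma~\ref{L:tame}. Take $h$ from Theorem~\ref{T:conj} and put $\varphi=\ga h$. Then $\varphi$ maps $X_\al$ bijectively onto $X_\be$. The last assertion holds because a pointwise limit of complete isometries is a complete isometry.
\end{proof}

We now determine the matrices that occur for semicrossed products.

\begin{definition}\label{D:part}
The systems $(A,\al)$ and $(B,\be)$ are \emph{partition conjugate} if there are a $*$-isomorphism $\ga\colon A\to B$ and a unitary matrix $[u_{ij}]\in M_{n_\be,n_\al}(B)$ intertwining $\be$ and $\ga\al\ga^{-1}$, whose entries are partial isometries with
\[
u_{ij}^*u_{ij}\in\ga\al_j(A),\qquad u_{ij}u_{ij}^*\in\be_i(B).
\]
\end{definition}

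In the commutative case the supports of the $u_{ij}$ are clopen sets that partition the spectrum along each row and each column. The two corresponding maps agree on each such set, and the set is a union of fibers of either map. This is Ramsey's notion \cite{Ram}, and we keep his name for it.

\begin{theorem}\label{T:semi}
For arbitrary multivariable systems $(A,\al)$ and $(B,\be)$, the following are equivalent:
\begin{enumerate}
\item $A\times_\al\bbF^+_{n_\al}$ and $B\times_\be\bbF^+_{n_\be}$ are isometrically isomorphic.
\item $A\times_\al\bbF^+_{n_\al}$ and $B\times_\be\bbF^+_{n_\be}$ are completely isometrically isomorphic.
\item $(A,\al)$ and $(B,\be)$ are partition conjugate.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). In the other two implications we take $A=B$ and $\ga|_A=\id$.

(1)$\Rightarrow$(3). By Theorem~\ref{T:graded} there is an isometric isomorphism $\varphi$ that fixes $A$, with $\varphi(s_j)=\sum_it_iu_{ij}$ for an invertible intertwining matrix $u$. Put $v=u^{-1}$. Let $A$ act on $H$ by its universal representation, and let $\rho$ be any representation of $A$ on $H$. Let $W_\al$ be the Banach space of rows $T=(T_1,\dots,T_{n_\al})$ over $B(H)$ with $\rho(a)T_j=T_j\al_j(a)$, normed by $\max_j\|T_j\|$. Define $W_\be$ in the same way. For $T$ in the unit ball of $W_\be$, the assignment
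\begin{equation}\label{E:rep}
a\mapsto\begin{bmatrix}\rho(a)&0\\0&a\end{bmatrix},\qquad t_i\mapsto\begin{bmatrix}0&T_i\\0&0\end{bmatrix}
\end{equation}
defines a contractive representation of $A\times_\be\bbF^+_{n_\be}$. Applying it to the contractions $\varphi(s_j)$ shows that $Tu$ lies in the unit ball of $W_\al$. By symmetry, $T\mapsto Tu$ is an isometry of $W_\be$ onto $W_\al$. The choices $\rho=\be_i$ and $\rho=\al_j$ give $\|u_{ij}\|\le1$ and $\|v_{ji}\|\le1$.

An \emph{$M$-projection} on a Banach space is an idempotent $Q$ such that $\|x\|=\max\{\|Qx\|,\|x-Qx\|\}$ for all $x$. Any two $M$-projections commute \cite[Theorem I.1.10]{HWW}. Fix $i$, let $e_i$ be the $i$-th diagonal matrix unit, and put $f=ve_iu$. Right multiplication by $f$ is an $M$-projection on $W_\al$, so it commutes with the coordinate projections. Take $\rho=\al_j$ and apply this to the row whose only nonzero entry is $1$ in place $j$. We get $f_{jl}=0$ for $l\ne j$. Thus $f$ is diagonal, and the idempotent $p=f_{jj}=v_{ji}u_{ij}\in\al_j(A)'$ satisfies
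\[
\|x\|=\max\{\|xp\|,\|x(1-p)\|\},\qquad x\in\al_j(A)'.
\]
In particular $\|p\|\le1$, so $p$ is a projection. If $y$ is a contraction in $\al_j(A)'$, the same formula shows that $x=p+py(1-p)$ is a contraction. As $xx^*=p+py(1-p)y^*p$, this forces $py(1-p)=0$. Hence $p\in\al_j(A)''\cap A$. In the universal representation the weak operator topology on $A$ is the weak topology, so $p\in\al_j(A)$.

From $uf=e_iu$ and $fv=ve_i$ we get $u_{ij}p=u_{ij}$ and $pv_{ji}=v_{ji}$. Therefore
\[
p=u_{ij}^*v_{ji}^*v_{ji}u_{ij}\le u_{ij}^*u_{ij}=pu_{ij}^*u_{ij}p\le p,
\]
and $u_{ij}^*u_{ij}=p$. By symmetry, $v_{ji}^*v_{ji}=u_{ij}v_{ji}\in\be_i(A)$. Finally,
\[
v_{ji}^*=v_{ji}^*p=v_{ji}^*v_{ji}u_{ij}=u_{ij}v_{ji}u_{ij}=u_{ij}.
\]
So $u$ is unitary and satisfies Definition~\ref{D:part}.

(3)$\Rightarrow$(2). Fix $j$. The projections $p_i=u_{ij}^*u_{ij}\in\al_j(A)$ have sum $1$. Lift $\sum_i i\,p_i$ through $\al_j$ to a selfadjoint element of $A$. The functional calculus then gives selfadjoint $a_i\in A$ with $\al_j(a_i)=p_i$ and $a_ia_k=0$ for $i\ne k$. The elements $y_i=t_iu_{ij}$ satisfy $ay_i=y_i\al_j(a)$, so $a_iy_i=y_i$. In a $\ca$-cover we thus have $y_i^*y_k=0$ for $i\ne k$, and $y_i^*y_i\le p_i$. Hence $\|\sum_it_iu_{ij}\|\le1$. By universality, the identity on $A$ and $s_j\mapsto\sum_it_iu_{ij}$ extend to a completely contractive homomorphism. The same argument for $u^*$ gives a completely contractive inverse.
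\end{proof}

The next two corollaries extend \cite[Theorem 4.7]{KK}. The first allows endomorphisms, and the second allows an arbitrary center.

\begin{corollary}\label{C:simple}
Suppose that none of the $\ca$-algebras $\al_j(A)$ and $\be_i(B)$ has a nontrivial central projection, as is the case when $A$ and $B$ are simple. Then $A\times_\al\bbF^+_{n_\al}$ and $B\times_\be\bbF^+_{n_\be}$ are isometrically isomorphic if and only if the systems are outer conjugate. In that case $n_\al=n_\be$.
\end{corollary}

\begin{proof}
By the intertwining relation, the projections in Definition~\ref{D:part} are central in $\ga\al_j(A)$ and $\be_i(B)$ respectively. So each $u_{ij}$ is zero or unitary, and each row and column has exactly one nonzero entry.
\end{proof}

\begin{corollary}\label{C:auto}
Let $(A,\al)$ and $(B,\be)$ be automorphic. Their semicrossed products are isometrically isomorphic if and only if $n_\al=n_\be=n$ and there are a $*$-isomorphism $\ga\colon A\to B$, unitaries $w_1,\dots,w_n\in B$, and central projections $z_g\in B$, $g\in S_n$, with sum $1$, such that
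\[
z_g\,\be_{g(j)}(b)=z_g\,w_j\,\ga\al_j\ga^{-1}(b)\,w_j^*\qquad(b\in B,\ g\in S_n,\ 1\le j\le n).
\]
\end{corollary}

\begin{proof}
Let $u$ be as in Definition~\ref{D:part}. The projections $p_{ij}=u_{ij}^*u_{ij}$ and $u_{ij}u_{ij}^*$ are central and equivalent, hence equal. Each row and each column of $[p_{ij}]$ has sum $1$, so $n_\al=n_\be$. Take $z_g=\prod_jp_{g(j)j}$ and $w_j=\sum_iu_{ij}$. For the converse, take $u_{ij}=\sum_{g(j)=i}z_gw_j$.
\end{proof}

For commuting systems the relations among the generators add a cocycle condition.

\begin{corollary}
Let $(A,\al)$ and $(B,\be)$ each consist of commuting endomorphisms, and assume the hypothesis of Corollary~\ref{C:simple}. Then $A\times_\al\bbZ_+^{n_\al}$ and $B\times_\be\bbZ_+^{n_\be}$ are isometrically isomorphic if and only if $n_\al=n_\be$ and, after renumbering the $\be_j$, there are a $*$-isomorphism $\ga\colon A\to B$ and unitaries $w_j\in B$ with
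\[
\be_j(b)=w_j\,\ga\al_j\ga^{-1}(b)\,w_j^*,\qquad\be_k(w_j)w_k=\be_j(w_k)w_j
\]
for all $b\in B$ and all $j,k$.
\end{corollary}

\begin{proof}
The operators representing the $t_i$ in \eqref{E:rep} commute. So the proofs of (1)$\Rightarrow$(3) and of Corollary~\ref{C:simple} apply. After renumbering, they give an isomorphism with $s_j\mapsto t_jw_j$ for unitaries $w_j$ satisfying the first identity. The second follows from $t_jw_jt_kw_k=t_jt_k\be_k(w_j)w_k$.

Conversely, assume both identities with $\ga=\id$. Then the $t_jw_j$ commute. So do the $s_jw_j^*$, because $s_jw_j^*s_kw_k^*=s_js_k(\be_k(w_j)w_k)^*$. Universality gives mutually inverse complete contractions.
\end{proof}

\section{Concluding remarks and open problems}

The gauge action cannot be omitted from Theorem~\ref{T:corr}. A counterexample has to use a $\ca$-algebra that is not stably finite, since otherwise the right invertible square matrix $E_1E'_1|_{X_\al}$ in that proof is automatically invertible.

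\begin{theorem}\label{T:counter}
There are a simple separable $\ca$-algebra $A$ and systems $(A,\al)$ and $(A,\be)$, with $n_\al=n_\be=2$, whose correspondences are not unitarily equivalent, and an operator algebra that is associated with both. The generators can be chosen not to be left or right divisors of zero.
\end{theorem}

\begin{proof}
\textit{The systems.} Let $A$ be the corner of $\cO_\infty$ given by a nonzero projection of class $0$ in $K_0$. Then $A$ is simple and purely infinite, $K_0(A)=\bbZ$ and $[1]=0$. So there are isometries $V_1,V_2\in A$ with $V_1V_1^*+V_2V_2^*=1$ \cite{Cun}. As $A$ is also separable and nuclear, there is an isomorphism $\iota\colon A\otimes\cO_\infty\to A$ \cite{KP}. Put
\[
\sigma(a)=\iota(a\otimes1),\qquad\tau(a)=V_1\sigma(a)V_1^*+V_2\sigma(a)V_2^*,
\]
and let $\al=(\id,\sigma)$ and $\be=(\id,\tau)$. On $K_0(A)$, the map $\sigma$ acts as multiplication by some $\eps\in\{1,-1\}$, and $\tau$ acts as $2\eps$. Unitary equivalence of the correspondences would make $1+\eps$ and $1+2\eps$ conjugate by an automorphism of $\bbZ$, which is impossible.

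The relative commutant of $\sigma(A)$ contains isometries $R_1,R_2$ with orthogonal ranges. Then $v=R_1V_1^*+R_2V_2^*$ and $w=V_1$ are isometries, and
\[
\sigma(a)v=v\tau(a),\qquad\tau(a)w=w\sigma(a)\qquad(a\in A).
\]

\textit{The algebra.} Let $\cT$ be the tensor algebra of $(A,(\id,\sigma,\sigma,\tau,\tau))$. Its generators $z,x_1,x_2,y_1,y_2$ are isometries with orthogonal ranges. Embed $A$ in $M_2(\cT)$ by $a\mapsto\diag(a,a)$, and put
\begin{align*}
s_1&=\begin{bmatrix}z&0\\0&z+3\end{bmatrix},&s_2&=\begin{bmatrix}x_1&x_2\\y_1v^*&y_2v^*\end{bmatrix},\\
t_1&=\begin{bmatrix}z-3&0\\0&z\end{bmatrix},&t_2&=\begin{bmatrix}x_1w^*&x_2w^*\\y_1&y_2\end{bmatrix}.
\end{align*}
The $s_i$ satisfy the covariance relations for $\al$, and the $t_i$ those for $\be$. By Runge's theorem, $q=\diag(1,0)$ is a limit of polynomials in $s_1=t_1+3$. Since
\[
t_2=qs_2w^*+(1-q)s_2v,\qquad s_2=qt_2w+(1-q)t_2v^*,
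\]
the sets $A\cup\{s_1,s_2\}$ and $A\cup\{t_1,t_2\}$ generate the same closed algebra $\cC$.

None of the four generators is a divisor of zero in $M_2(\cT)$. On one side this holds because $s_i^*s_i\ge1$ and $t_i^*t_i\ge1$. For the other side, $fs_2=0$ gives $f_{k1}x_1+f_{k2}y_1v^*=0$ for $k=1,2$. Compare the Fourier coefficients of the words ending in $x_1$, and those of the words ending in $y_1$. Since $\sigma$ and $\tau$ are injective and $v^*v=1$, we get $f=0$. The same argument applies to $t_2$. It also shows that $z$ is not a divisor of zero, which settles $s_1$ and $t_1$ because $z\pm3$ is invertible.

For $f\in\cC$, let $E_0(f)$ be the constant term of $f_{11}$. Put $F_1(f)=s_1a$ and $F_2(f)=s_2b$, where $za$ and $x_1b$ are the terms of the Fourier series of $f_{11}$ that belong to the words $z$ and $x_1$. The first rows and first columns of $s_1$ and $s_2$ have no constant terms. So the $(1,1)$ entry of a monomial of length at least two in the $s_i$ has no terms of degree less than two. It follows that Definition~\ref{D:alg}(iii) holds for the $s_i$. For the $t_i$, use the entry $f_{22}$ and the words $z$ and $y_2$ in the same way.

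All the axioms now hold for both systems, except that the diagonal of $\cC$ is too large. Let $W=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and replace $\cC$ by $W\cC W^{-1}$. This similarity fixes $A$ and preserves the properties already checked. The constant term of every element of $\cC$ is a diagonal matrix. An element of the diagonal of $W\cC W^{-1}$ has entries in $\cT\cap\cT^*=A$, so it equals its constant term and has the form
\[
W\begin{bmatrix}a&0\\0&b\end{bmatrix}W^{-1}=\begin{bmatrix}a&b-a\\0&b\end{bmatrix}.
\]
Its adjoint has this form too, so $a=b$. Thus $W\cC W^{-1}$ has diagonal $A$, and it is associated with both systems.
\end{proof}

Corollaries~\ref{C:simple} and~\ref{C:auto} show that the semicrossed product often determines the number of maps. In general it does not, as a variation on \cite[Example 5.1]{KK} shows.

\begin{example}
Let $A=\cO_2\oplus\cO_2$ and $\al_j(a_1,a_2)=(a_j,a_j)$ for $j=1,2$. Put $u_j=(S_j,S_j)$, where $S_1,S_2$ are the generators of $\cO_2$, and $\be(a)=\sum_ju_j\al_j(a)u_j^*$. Then $u_1u_1^*=\be(1,0)$ and $u_2u_2^*=\be(0,1)$. So $[u_1\ u_2]$ is a partition conjugacy, and $A\times_\al\bbF_2^+$ is completely isometrically isomorphic to $A\times_\be\bbZ_+$.
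\end{example}

We have not been able to remove local finiteness from Theorem~\ref{T:graded} for non-automorphic systems on noncommutative $\ca$-algebras. It enters only through Lemma~\ref{L:tame}.

\begin{question}
Does Theorem~\ref{T:graded} hold for all gauge invariant algebras $\alg(A,\al)$ and $\alg(B,\be)$?
\end{question}

Our arguments use isometry both to identify the diagonals and to control numerical ranges. The analogue of the next question for tensor algebras is raised in \cite{KR}.

\begin{question}
What is a complete invariant for algebraic isomorphism of semicrossed products over noncommutative $\ca$-algebras?
\end{question}

\end{document}
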